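\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[a4paper,width=160mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amssymb,amsmath,paralist}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{main}[theorem]{Main Result}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{proof}{\par\noindent\textbf{Proof}\hspace{1em}}{\hfill$\Box$\par}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{A geometric characterisation of the standard $\mathsf{E}_6$-variety and its relatives over large finite fields, without a tangent axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}
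\maketitle

\begin{abstract}
The Mazzocca--Melone characterisations of the varieties of the Freudenthal--Tits magic square use two axioms on points and quadrics, and a third one on tangent spaces. We study the first two axioms alone, in $\PP^N(\Fq)$ with $N$ arbitrary and $q$ large in terms of $N$. For arbitrary absolutely irreducible quadrics, possibly degenerate and of varying dimension, we prove that the point set consists of almost all rational points of a variety of bounded degree. For hyperbolic quadrics we obtain a complete classification: up to projection, only the Segre varieties, the line Grassmannians, the half-spin variety $\mathcal{D}_{5,5}$ and the Cartan variety $\mathcal{E}_{6,1}$ occur. This extends to parapolar spaces of arbitrary diameter, and thereby to the third and fourth rows of the square. Over every infinite field, the classification fails.
\end{abstract}

\section{Introduction}

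The geometric characterisations of the varieties of the Freudenthal--Tits magic square (FTMS) assume that tangent spaces are small. This assumption takes the place of the dimension of a variety, a notion that a bare point set lacks. We show that over large finite fields the other axioms already produce a variety, and that for hyperbolic quadrics they determine it.

\subsection{Context: The axioms of Mazzocca and Melone}

Let $X$ be a set of points of a projective space, and let $\Xi$ be a family of $(d+1)$-spaces, each meeting $X$ in a quadric. The following axioms go back to the characterisation of finite quadric Veroneseans by Mazzocca and Melone \cite{MM}.
\begin{compactenum}
\item[(S1)] Any two points of $X$ lie in a member of $\Xi$.
\item[(S2)] The intersection of two distinct members of $\Xi$ is contained in $X$.
\item[(S3)] For each $x\in X$, the tangent spaces at $x$ to the quadrics through $x$ span a subspace of dimension at most $2d$.
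\end{compactenum}
Schillewaert and Van Maldeghem \cite{SVM} classified the solutions with non-degenerate split quadrics. Together with De Schepper, they later treated all non-degenerate quadrics \cite{DSV}. This yields the second row of the FTMS and some of its subvarieties. The third row was characterised in a similar way in \cite{DSVV}. Degenerate quadrics were admitted by De Schepper and Van Maldeghem \cite{DV} and by De Schepper \cite{DS}, who obtained the subvarieties of the Cartan variety related to the ternions, the degenerate split quaternions and the sextonions. Each of these results uses a version of (S3). The characterisations of arbitrarily large Segre varieties and line Grassmannians in \cite{TV,Imb} use a local condition on tangent spaces.

\subsection{Motivation: Sets satisfying only two axioms}

Axioms (S1) and (S2) are inherited by point residues in the hyperbolic case, whereas (S3) is not. Sets satisfying only the first two axioms therefore appear in the inductions of both \cite{SVM} and \cite{DS}. In \cite{DS}, several classes of such sets with two types of quadrics are described without (S3). For a single type of quadric, however, that paper needs (S3) in order to appeal to \cite{SVM}.

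The abstract counterpart is the problem of whether parapolar spaces of high symplectic rank come from buildings; see for instance \cite{BV}. The theorems of Cohen and Cooperstein \cite{CC} and of Shult \cite{Hair} give this conclusion under an extra axiom on the mutual position of points and symps. In our setting, that axiom turns out to be automatic too.

\subsection{Main result: Finiteness replaces the tangent axiom}

The precise statements are in Section~\ref{mainsub}.

\textbf{Main Result--informal statement.} \textit{Let $(X,\Xi)$ satisfy \emph{(S1)} and \emph{(S2)} in $\PP^N(\Fq)$, with $|\Xi|\geq2$ and with $q$ large in terms of $N$. If the quadrics are absolutely irreducible, then $X$ consists of almost all rational points of a variety whose degree is bounded in terms of $N$. If they are non-degenerate, hyperbolic and of constant dimension, then $X$ is a projection of a Segre variety, a line Grassmannian, the half-spin variety $\mathcal{D}_{5,5}(\Fq)$ or the Cartan variety $\mathcal{E}_{6,1}(\Fq)$.}

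No relation between $N$ and $d$ is assumed, and neither is any bound on tangent spaces or on the number of points. A version for parapolar spaces also dispenses with any bound on the diameter. It covers the nine varieties in the last three rows and columns of the split FTMS.

The bridge to algebraic geometry is an estimate for the Hilbert function of $X$ (Lemma~\ref{hilbert}). Its proof draws on the polynomial method for joints \cite{GK,TYZ} and on the method of multiplicities \cite{DKSS}. Hilbert functions were used in this circle of ideas by Nie and Wang \cite{NW}. The varieties we obtain are possibly singular analogues of the manifolds with local quadratic entry locus studied by Russo \cite{Russo}.

\subsection{Structure of the paper}

\textbf{Section~\ref{sets}} contains the definitions, the examples and the main results. The proofs occupy \textbf{Sections~\ref{prelim} to~\ref{higher}} and are outlined in \textbf{Section~\ref{outline}}. In \textbf{Section~\ref{infinite}} we construct counterexamples over infinite fields.

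\section{Pre-Veronese sets}\label{sets}

\subsection{Definition}

\begin{defi}\em
Let $\K$ be a field and $N<\infty$. Let $X\subseteq\PP^N(\K)$, and let $\Xi$ be a family of at least two subspaces, each of dimension at least $2$. Suppose that, for each $\xi\in\Xi$, the set $X(\xi):=X\cap\xi$ consists of the rational points of a quadric $Q_\xi$ defined by an absolutely irreducible quadratic form on $\xi$. If (S1) and (S2) hold, we call $(X,\Xi)$ a \emph{pre-Veronese set}.

It is \emph{hyperbolic of rank $r$}, where $r\geq2$, if each $Q_\xi$ is a non-degenerate hyperbolic quadric in a $(2r-1)$-space. For $r=2$, such a quadric is called a \emph{grid}.
\end{defi}

In general, the quadrics may have a vertex and their dimensions may vary. A subspace contained in $X$ is \emph{singular}. Two distinct points on a singular line are \emph{collinear}, or \emph{neighbours}. We write $x^\perp$ for the set consisting of $x$ and its neighbours.

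\subsection{Examples}\label{examples}

The following are hyperbolic pre-Veronese sets (see \cite{SVM,DS}):
\begin{compactenum}
\item[$(r=2)$] the Segre varieties $\mathcal{S}_{i,j}(\K)$, with $i,j\geq1$ and $i+j\geq3$;
\item[$(r=3)$] the line Grassmannians $\mathcal{G}_{n,2}(\K)$ of $\PP^{n-1}(\K)$, with $n\geq5$;
\item[$(r=4)$] the half-spin variety $\mathcal{D}_{5,5}(\K)$;
\item[$(r=5)$] the Cartan variety $\mathcal{E}_{6,1}(\K)$.
\end{compactenum}
They share the following well-known property.
\begin{compactenum}
\item[$(*)$] If $x\in X\setminus\xi$, then $x^\perp\cap\xi$ is empty or a maximal singular subspace of $X(\xi)$.
\end{compactenum}
As in \cite{DS}, a projection is \emph{legal} if its centre, which may be empty, misses the span of any two members of $\Xi$. Legal projections preserve (S1) and (S2).

The varieties over the ternions and the sextonions in \cite{DS}, including their points at infinity, are pre-Veronese sets with degenerate quadrics. An example with conics is given by the $q^3+1$ points of a Hermitian curve, viewed as a hyperplane section of the Hermitian Veronesean.

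\subsection{Parapolar spaces}

A \emph{parapolar space} is a connected partial linear space in which a point is collinear to no, one or all points of a line, equipped with a family of at least two \emph{symps}. These are convex subspaces isomorphic to non-degenerate polar spaces of rank at least $2$. One requires that every line lies in a symp, and that so does every pair of non-collinear points with at least two common neighbours. The space is \emph{strong} if one common neighbour already suffices. It is \emph{locally connected} if, for each point, the geometry of lines and singular planes through it is connected. We refer to \cite{Shult} for background, and use Bourbaki's labelling of diagrams.

\begin{defi}\em
A parapolar space is \emph{admissibly embedded of rank $r$} in $\PP^N(\K)$ if its points form a subset $X$ of $\PP^N(\K)$, its lines are full projective lines, and the following hold.
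\begin{compactenum}[$(i)$]
\item Every symp $\Sigma$, with its lines, is a hyperbolic quadric of rank $r$, and $\<\Sigma\>\cap X=\Sigma$.
\item The spans of the symps satisfy (S2).
\end{compactenum}
\end{defi}

\subsection{Main results}\label{mainsub}

In the following three statements, $q_0$ and $C$ are constants depending only on $N$.

\begin{main}\label{A}
Let $(X,\Xi)$ be a pre-Veronese set in $\PP^N(\Fq)$ with $q>q_0$. Then there is an absolutely irreducible projective variety $V$ over $\Fq$, of degree at most $C$ and of dimension $m$, say, such that
\[X\subseteq V(\Fq)\qquad\text{and}\qquad |V(\Fq)\setminus X|\leq Cq^{m-1/2}.\]
Moreover, for some $d\geq1$, two general points of $V$ lie on a unique irreducible $d$-dimensional quadric contained in $V$, and the secant variety of $V$ has dimension $2m+1-d$.
\end{main}

\begin{main}\label{B}
Let $(X,\Xi)$ be a hyperbolic pre-Veronese set of rank $r$ in $\PP^N(\Fq)$ with $q>q_0$. Then $r\leq5$, and $X$ is projectively equivalent to a legal projection of one of the following:
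\begin{compactenum}[$(i)$]
\item a Segre variety $\mathcal{S}_{i,j}(\Fq)$, if $r=2$;
\item a line Grassmannian $\mathcal{G}_{n,2}(\Fq)$, if $r=3$;
\item the half-spin variety $\mathcal{D}_{5,5}(\Fq)$, if $r=4$;
\item the Cartan variety $\mathcal{E}_{6,1}(\Fq)$, if $r=5$.
\end{compactenum}
\end{main}

\begin{main}\label{C}
Let $\Gamma$ be a parapolar space, admissibly embedded of rank $r$ in $\PP^N(\Fq)$ with $q>q_0$.
\begin{compactenum}[$(i)$]
\item If $\Gamma$ is strong and $r\geq3$, then it is a Grassmannian $\mathsf{A}_{n,j}(\Fq)$, a half-spin geometry $\mathsf{D}_{n,n}(\Fq)$, or one of $\mathsf{E}_{6,1}(\Fq)$ and $\mathsf{E}_{7,7}(\Fq)$.
\item If $\Gamma$ is locally connected and $r\geq4$, then $r\leq7$. It is $\mathsf{E}_{8,8}(\Fq)$ if $r=7$ and $\mathsf{E}_{7,7}(\Fq)$ if $r=6$. If $r\in\{4,5\}$, it is a homomorphic image of a shadow geometry of a building, which need not be spherical.
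\end{compactenum}
\end{main}

\begin{rem}\em
Main Result~\ref{B} is false over every infinite field, by Proposition~\ref{wild}. We have not computed $q_0$, and we do not know whether small finite fields give exceptions. For quadrics that are not hyperbolic we prove Main Result~\ref{A}, but no classification.
\end{rem}

\subsection{Structure of the proof}\label{outline}

In \textbf{Section~\ref{variety}} we observe that (S2) makes tangent spaces large: if one of them has dimension $m$, then $|X|\leq4q^m$. The polynomial method shows that such a small set with such large tangent spaces lies on an $m$-dimensional \textbf{variety of bounded degree}. A second moment count shows that $X$ almost fills this variety ($\rightarrow$ Main Result~\ref{A}).

In \textbf{Section~\ref{segre}} we take $r=2$. Almost all rational quadrics of the relevant family are then hyperbolic, which forces their two reguli to be distinguished by a polynomial of bounded degree. This polynomial defines a tournament on lines through a point, and such a tournament cannot be large. We deduce that only the \textbf{Segre varieties} occur ($\rightarrow$ Main Result~\ref{B}$(i)$).

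In \textbf{Section~\ref{higher}}, an \textbf{induction on $r$} verifies the hypotheses of the theorems of Cohen--Cooperstein and Shult ($\rightarrow$ Main Results~\ref{B} and~\ref{C}).

\section{Preliminaries}\label{prelim}

\subsection{Basic properties}

The next lemma is a form of the Quadrangle Lemma of \cite{SVM}.

\begin{lemma}\label{basic}
Let $(X,\Xi)$ be a pre-Veronese set.
\begin{compactenum}[$(i)$]
\item A line with three points in $X$ is singular.
\item Two intersecting singular lines span a singular plane or lie in a unique member of $\Xi$.
\item Two non-collinear points lie in a unique member of $\Xi$, which contains all their common neighbours.
\end{compactenum}
\end{lemma}
\begin{proof}
Assertion $(i)$ follows from (S1). By (S2), a point outside $X$ lies in at most one member of $\Xi$, which gives both uniqueness statements.

Suppose that the plane spanned by the singular lines $L$ and $L'$ contains a point $p\notin X$. Each line of this plane through $p$ and not through $L\cap L'$ has two points in $X$, so it lies in a member of $\Xi$. These members contain $p$ and therefore coincide. This proves $(ii)$. For $(iii)$, apply $(ii)$ to the lines joining the two points to a common neighbour.
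\end{proof}

Hence a hyperbolic pre-Veronese set is the same thing as an admissibly embedded strong parapolar space of diameter $2$.

\subsection{Residues}

\begin{lemma}\label{res}
Let $\Gamma$ be admissibly embedded of rank $r\geq3$. Let $U$ be a singular subspace of a symp, of dimension $i$ with $0\leq i\leq r-3$. If $i=0$, assume that $\Gamma$ is strong. Let $X_U$ be the set of singular $(i+1)$-spaces of $\Gamma$ through $U$, viewed in the quotient of $\PP^N(\K)$ by $U$.

Then $X_U$, with the residues of the symps through $U$, is a single quadric or a hyperbolic pre-Veronese set of rank $r-i-1$.
\end{lemma}
\begin{proof}
For a symp $\Sigma\supseteq U$, the span of $U^\perp\cap\Sigma$ modulo $U$ meets $X_U$ in a hyperbolic quadric of rank $r-i-1$. An $(i+1)$-space through $U$ lying in the spans of two symps is contained in $X$, and hence is a singular subspace of both. This gives (S2).

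For (S1), take $\<U,a\>,\<U,b\>\in X_U$. If $a$ and $b$ are not collinear, our assumptions give a symp through them, and it contains $U$ by convexity.

Suppose that they are collinear. By convexity, a point outside a symp is never collinear to two non-collinear points of it. Start from a symp $\Sigma\supseteq U$. If $a\notin\Sigma$, choose $c\in U^\perp\cap\Sigma$ not collinear to $a$, and replace $\Sigma$ by the symp through $a$ and $c$. Now $\<U,a\>\subseteq\Sigma$. If $b\notin\Sigma$, choose $c'\in\<U,a\>^\perp\cap\Sigma$ not collinear to $b$; this is possible since $i+1\leq r-2$. The symp through $b$ and $c'$ contains $U$, $a$ and $b$.
\end{proof}

\subsection{Varieties of bounded complexity}

In Sections~\ref{variety} to~\ref{higher}, $N$ is fixed and $q$ is sufficiently large in terms of $N$. Implied constants depend only on $N$, and $a\gg b$ means $b=O(a)$. Varieties and their irreducibility are considered over $\overline{\mathbb{F}}_q$, and \emph{rational} means defined over $\Fq$.

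A constructible set is \emph{bounded} if it is described by $O(1)$ equations and inequations of degree $O(1)$ in $O(1)$ variables. We use the following standard facts; see \cite[Section~3 and Appendix~A]{BGT} and \cite{LW}.

\begin{fact}\label{bounded}
\begin{compactenum}[$(i)$]
\item Projections, Zariski closures and irreducible components of bounded sets are bounded. A bounded variety has $O(1)$ components, each of degree $O(1)$.
\item A bounded set of dimension $j$ has $O(q^j)$ rational points. If it is irreducible and defined over $\Fq$, then it has $q^j+O(q^{j-1/2})$ rational points.
\end{compactenum}
\end{fact}

\section{The enveloping variety}\label{variety}

Throughout this section, $(X,\Xi)$ is a pre-Veronese set in $\PP^N(\Fq)$, and $v:=|X|$.

\subsection{Tangent spaces are large}

An \emph{$X$-curve} is a line or a non-degenerate conic over $\Fq$ whose $q+1$ rational points all belong to $X$. For $x\in X$, let $T_x$ be the span of the tangent lines at $x$ to the $X$-curves through $x$. Put
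\[m:=\min_{x\in X}\dim T_x.\]

\begin{lemma}\label{tangent}
Any two points of $X$ lie on an $X$-curve, and $v\leq4q^m$.
\end{lemma}
\begin{proof}
Let $x,y$ be non-collinear points of $X(\xi)$, where $\dim\xi=d+1$. Choose coordinates in $\xi$ such that $x=e_0$, $y=e_1$, and $Q_\xi$ has equation
\[x_0x_1+g(x_2,\dots,x_{d+1})=0.\]
Then $g\neq0$ by irreducibility. For each rational vector $u$ with $g(u)\neq0$, the plane $\<e_0,e_1,u\>$ meets $Q_\xi$ in an $X$-curve through $x$ and $y$, whose tangent at $x$ is $\<e_0,u\>$. This proves the first assertion.

There are at least $(q-2)q^{d-1}$ such vectors $u$. So $T_x\cap\xi$ has at least $q^d(q-2)/(q-1)\geq q^d/2$ rational points outside $X$, while $|X(\xi)\setminus x^\perp|=q^d$.

Now let $\xi$ range over the members through $x$ that meet $X\setminus x^\perp$. They partition $X\setminus x^\perp$, and they are pairwise disjoint outside $X$. Since $x^\perp\subseteq T_x$, we obtain $v/2\leq|T_x(\Fq)|\leq2q^{\dim T_x}$.
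\end{proof}

\subsection{The Hilbert function of $X$}

Choose an affine chart over $\overline{\mathbb{F}}_q$ containing all rational points. Let $P_D$ be the space of polynomials of degree at most $D$ on this chart, and let $h(D)$ be the dimension of the space of their restrictions to $X$. Equivalently, $h(D)$ is the number of conditions that $X$ imposes on forms of degree $D$.

\begin{lemma}\label{hilbert}
If $1\leq D+1\leq q/2$, then
\[h(D)\leq v\left(\frac{4N(D+1)}{q}\right)^m.\]
\end{lemma}
\begin{proof}
Put $\ell:=\lfloor q/(2D+2)\rfloor$ and $E:=\ell(D+1)-1$. Then $2E<q$. By B\'ezout's theorem, an element of $P_E$ that vanishes on $X$ vanishes identically on every $X$-curve.

Let $I\subseteq P_E$ consist of the polynomials vanishing to order at least $\ell$ at every point of $X$. We estimate its codimension from both sides.

\textit{Claim 1: $\operatorname{codim}I\leq v\binom{\ell-1+N-m}{N-m}$.}\\
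For each $x\in X$, choose an affine subspace $A_x$ through $x$, of dimension $N-m$, which together with $T_x$ spans the whole space. It suffices to show that $f\in P_E$ belongs to $I$ as soon as, for every $x\in X$, its restriction to $A_x$ vanishes to order at least $\ell$ at $x$.

Suppose inductively that such an $f$ vanishes to order at least $j$ at all points of $X$, where $0\leq j<\ell$. Fix $x\in X$, take it as the origin, and let $f_j$ be the homogeneous part of $f$ of degree $j$. Let $u$ be a tangent vector at $x$ of an $X$-curve.

For $|\beta|<j$, the Hasse derivative $\partial^\beta f$ vanishes on $X$, and hence on this curve. Substitute a local parametrisation $\tau u+O(\tau^2)$ of the curve. The coefficient of $\tau^{j-|\beta|}$ gives $(\partial^\beta f_j)(u)=0$. By Taylor's formula,
\[f_j(w+\lambda u)=\sum_{|\beta|\leq j}\lambda^{j-|\beta|}(\partial^\beta f_j)(u)\,w^\beta=f_j(w).\]
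Thus $f_j$ is invariant under translation in every direction of $T_x$. It also vanishes on $A_x$, so $f_j=0$. This holds for every $x\in X$, which completes the induction.

\textit{Claim 2: $\operatorname{codim}I\geq h(D)\binom{\ell-1+N}{N}$.}\\
There are a set $Y\subseteq X$ of size $h(D)$ and polynomials $g_y\in P_D$, $y\in Y$, such that $g_y(y)=1$ and $g_y$ vanishes on $Y\setminus\{y\}$. The polynomials $g_y^\ell g$ with $g\in P_{\ell-1}$ lie in $P_E$. They realise every Taylor expansion up to order $\ell-1$ at $y$, and vanish to order at least $\ell$ at the other points of $Y$. The claim follows.

The quotient of the binomial coefficients in Claims 2 and 1 is
\[\prod_{i=N-m+1}^N\frac{\ell-1+i}{i}\geq\left(\frac{\ell}{N}\right)^m.\]
Since $\ell\geq q/(4D+4)$, the lemma follows.
\end{proof}

\begin{prop}\label{envelope}
We have $q^m\ll v\ll q^m$, and $X$ lies on a bounded irreducible variety $V$ of dimension $m$ defined over $\Fq$. This variety contains every $Q_\xi$. Only $O(q^{2m-1})$ pairs of points of $X$ are collinear.
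\end{prop}
\begin{proof}
Lemma~\ref{hilbert} with $D=0$ gives $v\geq(q/4N)^m$. Combined with Lemma~\ref{tangent}, it also gives $h(D)\leq4(4N)^m(D+1)^m$. So we can fix $D=O(1)$ with
\[h(D)<\binom{D+m+1}{m+1}.\]
For each choice of $m+2$ homogeneous coordinates, some non-zero form of degree $D$ in these coordinates then vanishes on $X$. The common zero set $W$ of these forms is bounded, contains $X$, and has dimension at most $m$. (If $m=N$, it is the whole space.)

By Fact~\ref{bounded}, only $O(q^{m-1})$ rational points lie on two components of $W$ or on a component of dimension less than $m$. Hence some $y\in X$ lies on a single component $V$, with $\dim V=m$. Every $X$-curve through $y$ lies in $W$, because $q>2D$, and therefore lies in $V$. Lemma~\ref{tangent} now gives $X\subseteq V$.

The Frobenius conjugate of $V$ also contains $X$, so it equals $V$ by Fact~\ref{bounded}$(ii)$. The same fact shows that $V\cap Q_\xi$ has too many rational points to be a proper subvariety of $Q_\xi$.

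If $V$ were a linear subspace, it would contain a member of $\Xi$, and hence a rational point $p\notin X$. Each line through $p$ has at most two points in $X$, so $v=O(q^{m-1})$, a contradiction. Thus the pairs of points spanning a line of $V$ form a bounded set that is not dense in $V\times V$. This set contains all collinear pairs.
\end{proof}

\subsection{The quadrics on $V$}

By the pigeonhole principle, we can fix $d$ such that the members of $\Xi$ of dimension $d+1$ together contain $\gg q^{2m}$ pairs of points of $X$. There are then $\gg q^{2m-2d}$ such members.

Let $\cQ^*$ be the parameter space of all $d$-dimensional quadrics that are contained in $V$ and defined by an irreducible form on a $(d+1)$-space. It is a bounded quasi-projective variety over $\Fq$, possibly reducible.

\begin{lemma}\label{unique}
The secant variety of $V$ has dimension $2m+1-d$. There are an irreducible component $\cQ$ of $\cQ^*$, of dimension $2m-2d$, and a bounded dense open set $\Omega\subseteq V\times V$, both defined over $\Fq$, with the following property: each pair in $\Omega$ lies on exactly one member of $\cQ^*$, and this member belongs to $\cQ$.
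\end{lemma}
\begin{proof}
The secant variety is bounded and contains every $\xi\in\Xi$. Each member of dimension $d+1$ has $\gg q^{d+1}$ rational points outside $X$, and these sets are disjoint by (S2). So the secant variety has dimension at least $2m+1-d$.

Let $\widehat V$ be the affine cone over $V$. It follows that the general fibre of
\[\sigma:\widehat V\times\widehat V\to\mathbb{A}^{N+1},\qquad(x,y)\mapsto x+y,\]
has dimension at most $d$. Moreover, a general point $(x,y)$ lies on only one component of its fibre. Indeed, on a dense open set, $\sigma$ factors as a map with irreducible fibres followed by a quasi-finite map.

Take such a general pair, so that in particular $\<x,y\>\not\subseteq V$, and put $z:=x+y$. Suppose that $Q\in\cQ^*$ contains $x$ and $y$. Let $f$ be its quadratic form and $b$ the associated bilinear form. Then $f(z)=b(x,y)\neq0$. Consider
\[\{(u,z-u)\mid u\in\widehat Q,\ b(u,z)=f(z)\}.\]
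This set contains $(x,y)$. It lies in $\sigma^{-1}(z)$, since $f(z-u)=f(z)-b(u,z)+f(u)=0$. Its first projection is an affine chart of $Q$, so it is irreducible of dimension $d$. It is therefore the component of the fibre through $(x,y)$, and it determines $Q$. So a general pair lies on at most one member of $\cQ^*$.

The pairs lying on at least one member form a bounded set with $\gg q^{2m}$ rational points. This set is dense, so a general pair lies on exactly one member. In particular the general fibre of $\sigma$ has dimension $d$, which proves the first assertion.

For each component $\cQ$ of $\cQ^*$, the variety
\[J_{\cQ}:=\{(Q,x,y)\mid Q\in\cQ,\ x,y\in Q\}\]
is flat over $\cQ$ with irreducible fibres. Hence it is irreducible, of dimension $\dim\cQ+2d$. By the above, exactly one of these varieties dominates $V\times V$, and it does so generically injectively. The corresponding $\cQ$ has dimension $2m-2d$, and is defined over $\Fq$ because it is unique. For $\Omega$ we take the interior of the set of pairs with the required property.
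\end{proof}

\subsection{Conclusion}

\textbf{Proof of Main Result~\ref{A}.} It remains to estimate $|V(\Fq)\setminus X|$. Put $w:=|V(\Fq)|$ and $\gamma:=v/w$.

The map $J_\cQ\to V\times V$ is bijective over $\Omega$ and commutes with Frobenius, so it is bijective on rational points there. On either side, only $O(q^{2m-1})$ rational points lie outside this part. Hence, for $i=0,1,2$,
\[\sum_{Q\in\cQ(\Fq)}|Q\cap X|^i\,|Q(\Fq)|^{2-i}=v^iw^{2-i}+O(q^{2m-1}).\]
Consequently,
\[\sum_{Q\in\cQ(\Fq)}\bigl(|Q\cap X|-\gamma|Q(\Fq)|\bigr)^2=O(q^{2m-1}).\]
If $Q=Q_\xi$ for some $\xi\in\Xi$, then $Q(\Fq)\subseteq X$. By the choice of $d$ and by Lemma~\ref{unique}, the quadrics $Q_\xi$ belonging to $\cQ$ contain $\gg q^{2m}$ pairs of rational points. They therefore contribute $\gg(1-\gamma)^2q^{2m}$ to the last sum. Thus $1-\gamma=O(q^{-1/2})$, as required.\hfill$\Box$

Together with Fact~\ref{bounded}$(ii)$, this gives
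\begin{equation}\label{size}
v=q^m+O(q^{m-1/2}).
\end{equation}

\section{The Segre varieties}\label{segre}

In this section, $(X,\Xi)$ is a hyperbolic pre-Veronese set of rank $2$ in $\PP^N(\Fq)$. We keep the notation of Section~\ref{variety}, now with $d=2$.

\subsection{The maximal singular subspaces through a point}

Let $L$ be a singular line. Any two points collinear to all points of $L$ are collinear to each other, by Lemma~\ref{basic} and because a grid contains no plane. So $L$ lies in a unique maximal singular subspace $B(L)$, which we call a \emph{block}. A point outside a block has at most one neighbour in it. We call $s(L):=|B(L)|-1$ the \emph{order} of $L$ and of $B(L)$.

Two non-collinear points $x,y$ have exactly two common neighbours $a,b$, and these are not collinear. We call $(x,a,y,b)$ the \emph{quadrangle} on $x$ and $y$.

\begin{lemma}\label{regular}
Opposite sides of a quadrangle have the same order. The list $s_1\geq\dots\geq s_t$ of the orders of the blocks through a point does not depend on the point. With $k:=s_1+\dots+s_t$, we have
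\begin{equation}\label{count}
v=1+k+\sum_{i<j}s_is_j.
\end{equation}
\end{lemma}
\begin{proof}
Let $x,x'$ be collinear. Completing quadrangles gives a bijection between the neighbours of $x$ outside $B(xx')$ and those of $x'$ outside $B(xx')$. So all points have the same number $k$ of neighbours.

Let $A$ be the adjacency matrix of the collinearity graph, and $J$ the all-one matrix. Let $S$ have entry $s(xx')$ at each collinear pair and $0$ elsewhere. Then
\[A^2=kI+(S-A)+2(J-I-A),\]
so $S$ commutes with $A$. For a quadrangle $(x,a,y,b)$, the entries of $SA=AS$ at $(x,y)$ and $(a,b)$ read
\[s(xa)+s(xb)=s(ay)+s(by),\qquad s(xa)+s(ay)=s(xb)+s(by).\]
Adding them gives $s(xa)=s(by)$. The bijection above therefore preserves orders, which proves the second assertion. Finally, the points not in $x^\perp$ correspond to the unordered pairs of neighbours of $x$ in different blocks. This gives (\ref{count}).
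\end{proof}

\begin{lemma}\label{two}
If $t=2$, then the point-line geometry of $X$ is the direct product of two projective spaces.
\end{lemma}
\begin{proof}
Let $B_1,B_2$ be the blocks through a point $x$. For $a\in B_1\setminus\{x\}$ and $b\in B_2\setminus\{x\}$, let $(a,b)$ denote their common neighbour other than $x$. Also put $(a,x):=a$, $(x,b):=b$ and $(x,x):=x$. This identifies $X$ with $B_1\times B_2$.

The neighbours of $a$ outside $B_1$ are the $s_2$ points $(a,b)$ with $b\neq x$. The lines joining them to $a$ have order $s_2$, so $\{a\}\times B_2$ is a block. Likewise each $B_1\times\{b\}$ is a block. There are no other blocks, since $t=2$.

Let $L$ be a line of $B_2$, and let $b\in L$. The line through $b$ and $(a,b)$ lies in a grid with $L$. The other line $L'$ of this grid through $(a,b)$ lies in $\{a\}\times B_2$. Each point of $L$ has a neighbour on $L'$, so $L'=\{a\}\times L$. The same holds with the factors interchanged, and the lemma follows.
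\end{proof}

We call blocks and lines \emph{large} if they have order $s_1$, and \emph{small} otherwise. Let $t_1$ be the number of large blocks through a point.

\begin{lemma}\label{few}
Suppose that $t\geq3$.
\begin{compactenum}[$(i)$]
\item If $t_1=1$, then $k>3s_1$.
\item If $t_1=2$, then $v\geq2s_1^2$.
\end{compactenum}
\end{lemma}
\begin{proof}
Fix collinear points $x,a$ with $s(xa)=s_t$. In both cases, the line $xa$ is small.

$(i)$ Put $k':=k-s_1$. There are $k'-s_t>0$ neighbours $y$ of $a$ such that $ay$ is small and $y\notin B(xa)$. Let $B_y$ be the large block through such a point $y$. The blocks $B_y$ do not contain $a$, so they are pairwise distinct. As $t_1=1$, they are pairwise disjoint.

All sides of the quadrangle on $x$ and $y$ are small, so $x^\perp\cap B_y=\emptyset$. Hence, for every $y'\in B_y$, the two sides through $y'$ of the quadrangle on $x$ and $y'$ are small. By Lemma~\ref{regular}, so are the two sides through $x$. Counting the points $y'$, we obtain
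\[(s_1+1)(k'-s_t)\leq\sum_{1<i<j}s_is_j=\frac12\sum_{i>1}s_i(k'-s_i)\leq\frac12k'(k'-s_t).\]
Thus $k'>2s_1$.

$(ii)$ Let $R_x$ be the set of points $y\notin x^\perp$ for which the quadrangle on $x$ and $y$ has only large sides. Define $R_a$ similarly. Both sets have size $s_1^2$, and we claim that they are disjoint.

Suppose that $y$ lies in both, and let $B$ be a large block through $y$. Since $t_1=2$, there are $c,c'\in B$ such that $xc$ and $ac'$ are large lines. If $c=c'$, then $x$, $a$ and $c$ lie in one block. If $c\neq c'$, then $(x,a,c',c)$ is a quadrangle. Either way $xa$ is large, a contradiction.
\end{proof}

\subsection{A polynomial that distinguishes the reguli}

Each point is on $\kappa:=k/q$ singular lines. Let $F(L,L')$ be a bihomogeneous polynomial in the Pl\"ucker coordinates of two lines. We say that $F$ \emph{orients} the pair $L,L'$ if exactly one of $F(L,L')$ and $F(L',L)$ is zero.

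\begin{prop}\label{orient}
There are a bihomogeneous polynomial $F$ of degree $O(1)$ over $\overline{\mathbb{F}}_q$ and a point $x\in X$ such that $F$ orients all but $O(\kappa^2/q)$ of the pairs of singular lines through $x$ that lie in different blocks.
\end{prop}
\begin{proof}
Each grid contains $q^2(q+1)^2$ ordered pairs of non-collinear points. So Proposition~\ref{envelope} and (\ref{size}) give
\[|\Xi|=\bigl(1+O(q^{-1/2})\bigr)q^{2m-4}.\]
A grid $Q_\xi$ outside $\cQ$ contains no pair of $\Omega$, so there are only $O(q^{2m-5})$ such grids.

Let $\cQ^\circ$ be the dense open set of non-degenerate quadrics in $\cQ$. Consider the bounded variety
\[T:=\{(Q,L,L')\mid Q\in\cQ^\circ,\ L\text{ and }L'\text{ are distinct intersecting lines on }Q\}.\]
It is smooth over $\cQ^\circ$, and each fibre consists of two disjoint copies of $\PP^1\times\PP^1$, according to the regulus containing $L$. So $T$ has one or two components, each of dimension $2m-2$.

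Every $Q_\xi$ in $\cQ$ is hyperbolic, and hence contributes $2(q+1)^2$ rational points to $T$. Thus
\[|T(\Fq)|\geq\bigl(2-O(q^{-1/2})\bigr)q^{2m-2}.\]
By Fact~\ref{bounded}$(ii)$, $T$ is reducible. Its two components $T_1$ and $T_2$ are interchanged by swapping $L$ and $L'$.

For a general triple in either component, $L\times L'$ meets $\Omega$, and then $(L,L')$ determines $Q$. So the closures $Z_1,Z_2$ of the images of $T_1,T_2$ in the space of pairs of lines are distinct bounded irreducible varieties of dimension $2m-2$. Choose $F$ of degree $O(1)$ vanishing on $Z_1$ but not on $Z_2$.

For every triple in $T$, at least one of $F(L,L')$ and $F(L',L)$ vanishes. Both vanish only on a bounded subset of dimension less than $2m-2$. Now two concurrent singular lines in different blocks lie on a unique grid $Q_\xi$. Hence $F$ orients all but $O(q^{2m-3})$ such pairs, where we include the grids outside $\cQ$ among the exceptions.

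By averaging, some point $x$ lies on only $O(q^{m-3})$ exceptional pairs. Finally, (\ref{count}) gives $k^2\gg v$, so $\kappa^2\gg q^{m-2}$.
\end{proof}

The next lemma is a quantitative form of the familiar fact that algebraically closed fields do not have the order property.

\begin{lemma}\label{tournament}
There is a number $M=O(1)$ such that no $M$ lines are pairwise oriented by $F$.
\end{lemma}
\begin{proof}
Let $j-1$ be the number of monomials of $F$. Then every matrix of the form $(F(L_\alpha,L'_\beta))_{\alpha,\beta}$ has rank less than $j$. Put $M:=4^j$.

A set of $M$ pairwise oriented lines forms a tournament, and therefore contains a transitive subtournament on $2j$ vertices. So there are lines $L_1,\dots,L_{2j}$ with $F(L_\alpha,L_\beta)=0$ for $\alpha<\beta$ and $F(L_\alpha,L_\beta)\neq0$ for $\alpha>\beta$. The $j\times j$ matrix $(F(L_{2\alpha},L_{2\beta-1}))$ is then triangular with non-zero diagonal, a contradiction.
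\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{ranktwo}
If $q$ is sufficiently large in terms of $N$, then the point-line geometry of a hyperbolic pre-Veronese set of rank $2$ in $\PP^N(\Fq)$ is the direct product of two projective spaces.
\end{theorem}
\begin{proof}
Suppose not. By Lemma~\ref{two}, there is a sequence of examples with $N$ fixed, $q\to\infty$ and $t\geq3$. We pass to subsequences freely. In each example, take $F$ and $x$ as in Proposition~\ref{orient}.

\textit{Claim: If $\Lambda$ is a set of singular lines through $x$, and the largest number of its members in one block is $o(\kappa)$, then $|\Lambda|=o(\kappa)$.}\\
Otherwise we may assume that $|\Lambda|\geq\varepsilon\kappa$ for a fixed $\varepsilon>0$. Two random members of $\Lambda$ then lie in different blocks and are oriented by $F$, with probability $1-o(1)$. As $M$ is bounded, $M$ random members are pairwise oriented with probability $1-o(1)$. This contradicts Lemma~\ref{tournament} and proves the claim.

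Applying the claim to the set of all singular lines through $x$, we see that $s_1/k$ does not tend to zero. So we may assume that $t_1$ is constant.

Write $s_1=q+q^2+\dots+q^n$, where $n$ is the dimension of a large block. Small blocks have order at most $s_1/q$. The claim therefore applies to the set of small lines through $x$, and gives $k=(t_1+o(1))s_1$. By Lemma~\ref{few}$(i)$, we have $t_1\geq2$. Now (\ref{count}) yields
\[v=\left(\binom{t_1}{2}+o(1)\right)q^{2n}.\]
Comparison with (\ref{size}) shows that $m=2n$ and $t_1=2$. But then $v=(1+o(1))s_1^2$, contradicting Lemma~\ref{few}$(ii)$.
\end{proof}

\section{The Grassmannians, half-spin and exceptional varieties}\label{higher}

\subsection{Recognition theorems}

We use three known results. The first is due to Cohen and Cooperstein \cite{Cohen,CC}; see also \cite[Chapter~15]{Shult}.

\begin{fact}\label{CC}
Let $\Gamma$ be a strong parapolar space with thick lines, whose singular subspaces have bounded dimension and whose symps all have rank $r\geq3$. Suppose that, for each symp $\Sigma$ and each point $x\notin\Sigma$, the set $x^\perp\cap\Sigma$ is empty, a point or a maximal singular subspace of $\Sigma$. Then $r\leq6$, and $\Gamma$ is:
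\begin{compactenum}
\item[$(r=3)$] a Grassmannian $\mathsf{A}_{n,j}$, or the quotient of $\mathsf{A}_{2n-1,n}$ by a polarity of Witt index at most $n-5$;
\item[$(r=4)$] the quotient of $\mathsf{D}_{n,n}$, $n\geq5$, by a group of automorphisms whose non-trivial elements map no point to itself or to a neighbour;
\item[$(r=5)$] a geometry $\mathsf{E}_{6,1}$;
\item[$(r=6)$] a geometry $\mathsf{E}_{7,7}$.
\end{compactenum}
\end{fact}

The second is part of Shult's haircut theorem \cite{Hair}.

\begin{fact}\label{haircut}
Let $\Gamma$ be a locally connected parapolar space with thick lines, whose singular subspaces have bounded dimension and whose symps all have rank $r\geq4$. Suppose that $x^\perp\cap\Sigma$ never has dimension $r-2$, for $\Sigma$ a symp and $x\notin\Sigma$. Then $r\leq7$. The space $\Gamma$ is of type $\mathsf{E}_{8,8}$ if $r=7$ and of type $\mathsf{E}_{7,7}$ if $r=6$. If $r\in\{4,5\}$, it is a homomorphic image of a shadow geometry of a building.
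\end{fact}

The third collects results on universal embeddings; see \cite{Zan} for Segre varieties, \cite{Wells} for Grassmannians and half-spin varieties, and \cite{RS,KS} for the Cartan variety.

\begin{fact}\label{universal}
Let $\mathcal{V}$ be one of the hyperbolic examples of Section~\ref{examples} over $\Fq$. The point set of any full projective embedding of its point-line geometry is an injective projection of $\mathcal{V}$.
\end{fact}

The proper quotients in Fact~\ref{CC} do not occur over finite fields; compare Brouwer and Cohen \cite{BC}. For $r=3$, this holds because a polarity of $\PP^{2n-1}(\Fq)$ has Witt index at least $n-1$. For $r=4$ we include an argument.

\begin{lemma}\label{noquotient}
Every automorphism $g$ of $\mathsf{D}_{n,n}(\Fq)$, $n\geq5$, maps some point to itself or to a neighbour.
\end{lemma}
\begin{proof}
Dimensions in this proof are vector space dimensions. The map $g$ is induced by a semilinear similitude of a hyperbolic form $f$ on $\Fq^{2n}$, with bilinear form $b$. It suffices to find a totally singular $(n-1)$-space $U$ with $\dim(U\cap gU)\geq n-2$, since the point of $\mathsf{D}_{n,n}(\Fq)$ containing $U$ is then as required.

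Let $S$ be maximal among the $g$-invariant totally singular subspaces, and write $\dim S=n-j$. If $j\leq1$, take any $(n-1)$-space $U\subseteq S$. Otherwise consider, on the $2j$-space $S^\perp/S$, the $j-1$ equations
\[f(u)=0,\qquad b(u,g^iu)=0\quad(1\leq i\leq j-2).\]
If $q=p^e$, they amount to $e(j-1)$ homogeneous quadratic equations in $2ej$ variables over $\mathbb{F}_p$. The Chevalley--Warning theorem gives a solution $u\neq0$.

The vectors $u,gu,\dots,g^{j-2}u$ span a totally singular subspace. They are independent, for otherwise their span would be $g$-invariant, contrary to the choice of $S$. We take for $U$ the preimage of this span in $S^\perp$.
\end{proof}

\subsection{Conclusion}

\textbf{Proof of Main Results~\ref{B} and~\ref{C}$(i)$.} We first identify the point-line geometries, by induction on $r$. For $r=2$, this is Theorem~\ref{ranktwo}.

Let $\Gamma$ be strong and admissibly embedded of rank $r\geq3$. Suppose that $x\notin\Sigma$ and that $x^\perp\cap\Sigma$ contains a line. Take a point $u$ on this line. In the residue at $u$, the line $ux$ is a point outside the quadric corresponding to $\Sigma$, and it has a neighbour on that quadric. By Lemma~\ref{res}, this residue is a hyperbolic pre-Veronese set of rank $r-1$. By induction, it has property $(*)$. Hence $x^\perp\cap\Sigma$ is a maximal singular subspace of $\Sigma$.

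So Fact~\ref{CC} applies. Lines have $q+1$ points, so the underlying field is $\Fq$, and there are no proper quotients. This proves Main Result~\ref{C}$(i)$ for rank $r$. The geometries of diameter $2$ in that list are the line Grassmannians, $\mathsf{D}_{5,5}(\Fq)$ and $\mathsf{E}_{6,1}(\Fq)$. This completes the induction.

By Fact~\ref{universal}, a hyperbolic pre-Veronese set $X$ is thus an injective projection of one of the varieties $\mathcal{V}$ in Main Result~\ref{B}. It remains to show that the projection is legal. It maps the span of each symp of $\mathcal{V}$ isomorphically onto a member of $\Xi$. If its centre met the span of two symps, then two distinct points, one in the span of each symp, would have the same image. By (S2), this image lies in $X$. So both points lie on $\mathcal{V}$, contradicting injectivity.\hfill$\Box$

\textbf{Proof of Main Result~\ref{C}$(ii)$.} Suppose that $x\notin\Sigma$ and $\dim(x^\perp\cap\Sigma)=r-2$. Let $U$ be a hyperplane of $x^\perp\cap\Sigma$, so that $\dim U=r-3\geq1$. By Lemma~\ref{res}, $X_U$ is a hyperbolic pre-Veronese set of rank $2$. Its point $\<U,x\>$ has exactly one neighbour on the grid corresponding to $\Sigma$. This contradicts Theorem~\ref{ranktwo} and property $(*)$. Hence Fact~\ref{haircut} applies.\hfill$\Box$

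\section{Infinite fields}\label{infinite}

We finish by showing that Main Result~\ref{B} depends on the finiteness of the field. The method is a free completion, in the spirit of Hall's construction of free projective planes.

\begin{prop}\label{wild}
For every infinite field $\K$, there is a hyperbolic pre-Veronese set of rank $2$ in $\PP^{16}(\K)$ with a point on at least three maximal singular subspaces. In particular, it is not a legal projection of a Segre variety.
\end{prop}
\begin{proof}
A \emph{partial system} is a point set $X$ with a family of subsets, called \emph{cells}. Each cell is a pair of points, a union of two intersecting lines, or a grid, and we require:
\begin{compactenum}[(a)]
\item $\<C\>\cap X=C$ for each cell $C$;
\item $\<C\>\cap\<C'\>\subseteq X$ for distinct cells $C,C'$;
\item any two points of $X$, and any two intersecting singular lines, lie in a cell.
\end{compactenum}
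During the construction, $X$ will be the union of fewer than $|\K|$ \emph{pieces}. Each piece spans at most a $3$-space, and each singular line and each grid cell lies in a piece. So every cell is covered by two pieces. We start with three concurrent non-coplanar lines as pieces, and their three pairs as cells.

\textit{Enlarging a cell.} Let $C$ be a cell that is not a grid. Any four pieces span a proper subspace of $\PP^{16}(\K)$, and fewer than $|\K|$ proper subspaces cannot cover the space. So we can choose a point $w$ outside all these spans. Put $A:=\<C,w\>$. In $A$, choose $C^+$ with $C^+\cap\<C\>=C$: a union of two intersecting lines if $C$ is a pair of points, and a grid otherwise. Put $X^+:=X\cup C^+$. We add $C^+$ as a piece, and let it replace $C$ as a cell.

Take $p\in C^+\setminus C$ and $a\in X\setminus C$. Within $C^+$, the point $p$ has at most two neighbours in $C$, and if it has two, they are not collinear. By (b) and (c), $a$ is not collinear to both. So $p$ and $a$ have at most one common neighbour $z\in C$. We add the \emph{mixed} cell $D=D_1\cup D_2$, where $(D_1,D_2)=(pz,za)$ if $z$ exists, and $(D_1,D_2)=(\{p\},\{a\})$ otherwise. Each such pair $(p,a)$ lies in exactly one mixed cell.

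\textit{Claim: The result is a partial system.}\\
Each instance of (a) or (b) involves, besides $C$, only points of $X$ covered by two pieces. Let $H$ be the span of these points and $C$. By the choice of $w$, we have $A\cap H=\<C\>$. For a mixed cell $D$ involved, it follows that $\<D\>\cap A=D_1$ and $\<D\>\cap H=D_2$. This gives (a). It also gives (b), unless both cells are mixed.

Suppose that the spans of two mixed cells $D,D'$ share a point outside $X^+$. This point lies on lines $pa$ and $p'a'$, with $p,a\in D$ and $p',a'\in D'$ as above. If $(p,a)=(p',a')$, then $D=D'$. Otherwise $p\neq p'$ and $a\neq a'$, and the lines $pp'$ and $aa'$ meet in a point $u\in A\cap H=\<C\>$. Applying (b) to $C$ and a cell through $a$ and $a'$, we find $u\in X$, so $u\in C$. The lines $pp'$ and $aa'$ now contain three points of $C^+$ and of $X$, respectively, and hence are singular. Their union is a mixed cell containing both pairs, so again $D=D'$.

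Finally, by (a), every singular line of $X^+$ lies in $X$ or in $C^+$. Hence (c) holds by construction. This shows the claim.

List the pairs of points of $\PP^{16}(\K)$ in a sequence indexed by the cardinal $|\K|$, with each pair occurring cofinally often. At each stage, if the current pair consists of non-collinear points of $X$ whose cell is not a grid, enlarge that cell. At limit stages take unions. This preserves (a), (b) and (c), since a cell is enlarged at most twice. In the end every cell is a grid, so (S1) and (S2) hold. No two of the three initial lines span a singular plane, and hence they lie in three different maximal singular subspaces.
\end{proof}

\end{document}
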